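\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\qlineq{\sim_{\Q}}
\def\mult{\mathrm{mult}}
\def\lct{\mathrm{lct}}
\def\wt{\mathrm{wt}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Log canonical thresholds of all quasismooth del Pezzo hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the global log canonical threshold of every
quasismooth del Pezzo hypersurface in $\P(a_0,a_1,a_2,a_3)$. The index
and the weights are arbitrary, and the hypersurface need not be
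well-formed. The threshold is always attained by a coordinate
hyperplane section. This follows from a pointwise statement whose proof
uses no classification.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

The ground field is $\C$.

\section{Background}

Let $a_0\le a_1\le a_2\le a_3$ be positive integers without a common
factor, and let $f(x_0,x_1,x_2,x_3)$ be a quasihomogeneous polynomial of
degree $d$, where $\wt(x_i)=a_i$. Let $X\subset\P(a_0,a_1,a_2,a_3)$ and
$V\subset\C^4$ be given by $f=0$. We assume that $X$ is quasismooth,
that is, $V$ is smooth away from the origin $O$, and that
$$
I=a_0+a_1+a_2+a_3-d>0.
$$
Then $X$ is an orbifold. Let $\Delta$ be its branch divisor, with the
usual coefficients $1-\frac1r$, and let $H$ be the class of the orbifold
line bundle $\mathcal{O}(1)$. The pair $(X,\Delta)$ is a log del Pezzo
surface with $-(K_X+\Delta)\qlineq IH$. If $X$ is well-formed, then
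$\Delta=0$.

\begin{definition}
For an effective $\Q$-divisor $D$ on $X$, let $\lct(X,D)$ be the largest
$\lambda$ for which $(X,\Delta+\lambda D)$ is log canonical. The global
log canonical threshold of $X$ is
$$
\lct(X)=\inf\big\{\lct(X,D)\ \big|\ 0\le D\qlineq IH\big\}.
$$
\end{definition}

This is the $\alpha$-invariant of Tian of the orbifold $X$. If $f$ has a
linear term, then $X$ is a weighted projective plane $\P(b_0,b_1,b_2)$,
and degenerating to monomials gives $\lct(X)=\min b_i/\sum b_i$. From
now on we assume that $f$ has no linear term.

Lower bounds for $\lct(X)$ were found in \cite{JK}, \cite{Ar} and
\cite{BGN} in order to construct K\"ahler--Einstein metrics. For smooth
del Pezzo surfaces the exact values are given in \cite{Ch}. For singular
surfaces the main known result is due to Cheltsov, Park and Shramov. We
write $C_x$ for the divisor cut out on $X$ by $x=0$.

\begin{theorem}[\cite{CPS}, \cite{CS}]\label{theorem:CPS}
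Let $X$ be singular and well-formed. Suppose that $2I<3a_0$ and that
$(a_0,a_1,a_2,a_3,d)$ is not of the form
\begin{equation}\label{eq:family}
(I-k,\,I+k,\,a,\,a+k,\,2a+k+I)
\end{equation}
with $0\le k<I$ and $a\ge I+k$. If $a_0<a_1$, then $\lct(X)$ is the
least of the numbers $\lct(X,\frac{I}{a_i}C_{x_i})$ with $i=0,1,2$. If
$a_0=a_1$, then it is computed by a reducible member of
$|\mathcal{O}_X(a_0)|$.
\end{theorem}

The proof goes through the $83$ families that satisfy the hypotheses,
one at a time. The hypotheses leave out all the series with several
parameters in the classification of well-formed del Pezzo hypersurfaces
(see \cite{CS}, \cite{Pa}, \cite{JKW}), and every hypersurface that is
not well-formed.

Later work has concentrated on K-stability (see \cite{CPS2}), which
Jeong, Kim and Won \cite{JKW} have now determined for all well-formed
$X$. Birkar \cite{Bi} proved for log Fano pairs in general that the
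global log canonical threshold is attained by some divisor whenever it
is at most $1$. Kudryavtsev \cite{Ku2} used complements to classify
exceptional threefold hypersurface singularities. These results do not
give the value of $\lct(X)$ in general.

\section{Results}

We remove all the hypotheses of Theorem~\ref{theorem:CPS}. By a
\emph{coordinate} we mean a member of a system of four quasihomogeneous
generators of $\C[x_0,x_1,x_2,x_3]$. Equivalently, it is a
quasihomogeneous polynomial with non-zero linear part.

\begin{definition}\label{definition:vertex}
A point $P\in X$ is a \emph{vertex} if it is given by $u=w=s=0$ in some
system of coordinates $(u,w,s,t)$, not necessarily ordered by weight.
Put $F=f|_{s=0}$. The system is \emph{adapted} to $P$ if
\begin{enumerate}
\item $F\in(u,w)^2$, so that $f$ contains a monomial $t^ks$;
\item the degree of $F$ in the variable $t$ is less than $k$.
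\end{enumerate}
\end{definition}

A point is a vertex exactly when one of the weights of its non-zero
coordinates divides the others. Adapted coordinates always exist
(Lemma~\ref{lemma:adapted}), and $C_s$ plays the role of the tangent
hyperplane section at $P$. Choose one adapted system at each vertex. Let
$c_0(F)$ be the log canonical threshold of the plane curve $F(u,w,1)=0$
at the origin, and put
$$
\lambda_P=\begin{cases}
\min\big\{a_0,\ \wt(s)\,c_0(F)\big\}&\text{if $P$ is a vertex},\\
a_0&\text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{theorem:main}
One has
$$
\lct(X)=\frac1I\,\min_{P\in X}\lambda_P.
$$
In particular, in suitable coordinates
$$
\lct(X)=\min_{0\le i\le3}\ \lct\Big(X,\frac{I}{a_i}C_{x_i}\Big).
$$
\end{theorem}

This is a consequence of the following pointwise result, which also
shows that $\lambda_P$ does not depend on the adapted system.

\begin{theorem}\label{theorem:local}
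For every point $P\in X$ and every effective $\Q$-divisor $D\qlineq H$,
the pair $(X,\Delta+\lambda_PD)$ is log canonical at $P$.
\end{theorem}

For smooth del Pezzo surfaces of degree at most $3$, a pointwise result
of this kind is due to Cheltsov, Park and Won \cite{CPW}.
Theorem~\ref{theorem:local} fails for $I=0$
(Example~\ref{example:quartic}). Unlike in Theorem~\ref{theorem:CPS},
the coordinate of the largest weight cannot be omitted from
Theorem~\ref{theorem:main} (Example~\ref{example:fourth}).

It is conjectured in \cite{CPS} that global log canonical thresholds are
attained. We obtain this for all $X$, including those with $\lct(X)>1$.

\begin{corollary}\label{corollary:exceptional}
The number $\lct(X)$ is rational and is attained by a divisor. The
singularity $(V,O)$ is exceptional if and only if $\lambda_P>I$ for all
$P\in X$. It is weakly exceptional if and only if $\lambda_P\ge I$ for
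all $P\in X$.
\end{corollary}

The formula simplifies in the following two cases. The first one
contains Classes 1, 2 and 3 of \cite{Pa}.

\begin{corollary}\label{corollary:split}
If $d=a_i+a_j$ for some $i<j$, then
$\lct(X)=\min\big\{\frac{a_0}{I},\frac{a_i}{d}\big\}$.
\end{corollary}

\begin{corollary}\label{corollary:first}
If $a_1a_2\ge a_0d$, then $\lct(X)=\lct\big(X,\frac{I}{a_0}C_{x_0}\big)$.
\end{corollary}

When $X$ is well-formed and $C_{x_0}$ is irreducible,
Corollary~\ref{corollary:first} follows from an estimate in the
preliminary section of \cite{CPS}.

\section{Preliminaries}

A valuation $v$ on a germ of a smooth surface is \emph{monomial with
weights} $(p,q)$ in formal coordinates $(\xi,\eta)$ if $v(g)$ is the
least value of $ip+jq$ over the monomials $\xi^i\eta^j$ of $g$. Here $p$
and $q$ are positive rational numbers.

\begin{lemma}\label{lemma:local}
Let $B$ and $B'$ be effective $\Q$-divisors on a germ $(U,P)$ of a
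smooth surface.
\begin{enumerate}
\item If $\mult_P(B)\le1$, then $(U,B)$ is log canonical.
\item Let $B=mC+\Omega$, where $C$ is a smooth curve through $P$ not
contained in the support of $\Omega$. If $m\le1$ and
$(\Omega\cdot C)_P\le1$, then $(U,B)$ is log canonical.
\item If $B$ and $B'$ have no common component and $v$ is monomial with
weights $(p,q)$, then $v(B)\,v(B')\le pq\,(B\cdot B')_P$.
\item The pair $(U,B)$ is log canonical if and only if $v(B)\le p+q$ for
all monomial valuations in all systems of formal coordinates.
\end{enumerate}
\end{lemma}

Assertions (1) and (2) are standard (see \cite{Ko}). Assertion (3) says
that the proper transforms on the weighted blow up meet non-negatively.
Assertion (4) is Varchenko's theorem (see \cite[Theorem~6.40]{KSC}).

We identify a $\Q$-divisor on $X$ with its pull-back to $V\setminus O$.
A \emph{curve} is a $\C^*$-invariant prime divisor on $V\setminus O$.
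All local invariants at $P\in X$ are computed on the orbifold chart
$V\cap\{x_i=1\}$, where $x_i(P)\ne0$. We say that a divisor $B$ is log
canonical at $P$ if $(X,\Delta+B)$ is. This can be checked on the chart,
where $\Delta$ disappears. If $r_P$ is the order of the stabilizer of
$P$ in $\C^*$, then
$$
B\cdot B'=\sum_P\frac{(B\cdot B')_P}{r_P}
$$
for effective divisors without common components. Put
$\Pi=a_0a_1a_2a_3$. Then $H^2=d/\Pi$.

\begin{lemma}\label{lemma:weights}
For every $i$ the polynomial $f$ contains a monomial $x_i^nx_j$ with
$n\ge1$, where $j=i$ is allowed. Either $d\le2a_3$, or $d=2a_3+a_j$ for
some $j$. In particular, $d\le3a_3$.
\end{lemma}

\begin{proof}
The first assertion is quasismoothness along the $x_i$-axis. For $i=3$
we have $n\le2$, because $I>0$.
\end{proof}

Let $x$ be a coordinate of weight $e$. We call an effective $\Q$-divisor
$D\qlineq H$ \emph{$x$-free} if its support misses some component of
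$C_x$. Every effective $D\qlineq H$ is either $\frac1eC_x$, or a convex
combination of $\frac1eC_x$ and an $x$-free divisor supported in the
support of $D$. So, in proving that $\lambda D$ is log canonical at a
point, or in bounding $v(D)$ from above, we may assume that $D$ is
$x$-free, provided that the assertion holds for $\frac1eC_x$. This can be
done for several coordinates in turn. It is the convexity argument used
throughout \cite{CPS}.

\begin{lemma}\label{lemma:sections}
Write $f|_{x=0}=g_1\cdots g_n$, where $g_i$ is irreducible of degree
$d_i$, and put $C_i=\{x=g_i=0\}$. Then the curves $C_i$ are distinct,
$C_x=\sum C_i$, and
$$
H\cdot C_i=\frac{ed_i}{\Pi},\qquad
C_i\cdot C_j=d_i\,H\cdot C_j\quad(i\ne j),\qquad
C_i^2=(e+d_i-d)\,H\cdot C_i.
$$
Let $D=\sum m_iC_i+\Omega$ be $x$-free, where the support of $\Omega$
contains no $C_i$, and put $\theta=\sum m_id_i$. Then
$$
\theta\le1,\qquad \Omega\cdot C_x=\frac{e(d-e\theta)}{\Pi}.
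$$
\end{lemma}

\begin{proof}
Write $f=xA+g_1\cdots g_n$. For $i\ne j$, quasismoothness shows that $A$
has no zeros on $\{x=g_i=g_j=0\}\setminus O$. Hence $C_i\ne C_j$, and
$g_i$ is a local equation of $C_i$ near $C_i\cap C_j$. This gives
$C_i\cdot C_j$. The other equalities follow from B\'ezout's theorem and
$C_x\qlineq eH$. If $m_j=0$, then
$H\cdot C_j=D\cdot C_j\ge\theta\,H\cdot C_j$.
\end{proof}

\section{Notation}

In Parts 2 and 3 we use the following conventions.
\begin{itemize}
\item $P$ is a point of $X$, and $r=r_P$.
\item We divide all weights and degrees, as well as $I$ and $\lambda_P$,
by $r$. We replace $H$ by $rH$, and multiply all global intersection
numbers by $r$. The weights become rational numbers.
Theorem~\ref{theorem:local}, the equality $H^2=d/\Pi$ and
Lemmas~\ref{lemma:weights} and~\ref{lemma:sections} keep their form, and
now $(B\cdot B')_P\le B\cdot B'$.
\item $D$ is an effective $\Q$-divisor with $D\qlineq H$.
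\item $\lambda=\lambda_P$. Thus $\lambda$ does not exceed any weight.
\item When Lemma~\ref{lemma:sections} is applied to a coordinate, the
symbols $g_i$, $d_i$, $C_i$, $m_i$, $\Omega$ and $\theta$ have the
meaning given there.
\end{itemize}

\section{The scheme of the proof}

\textbf{Step 1.} We show that all coefficients of $a_0D$ are at most $1$
(Section~\ref{section:curves}).

\textbf{Step 2.} Suppose that $P$ is not a vertex. A vanishing theorem
leaves only two possibilities for the weights of the non-zero
coordinates of $P$, and we treat them directly
(Section~\ref{section:non-vertices}).

\textbf{Step 3.} Suppose that $P$ is a vertex. We derive two
inequalities between the weights (Section~\ref{section:inequalities}).
The first one bounds $v(D)$ for valuations that are monomial in adapted
coordinates (Section~\ref{section:monomial}).

\textbf{Step 4.} For any other valuation in Lemma~\ref{lemma:local}(4),
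we choose the adapted coordinates that approximate it best, and use the
second inequality (Section~\ref{section:other}).

Theorem~\ref{theorem:main} and the corollaries are deduced in
Section~\ref{section:proofs}.

\part{Away from the vertices}

\section{Curves}\label{section:curves}

The next lemma is a weighted analogue of Pukhlikov's bound for
multiplicities along curves on smooth hypersurfaces \cite{Pu}. As in
\cite{JK}, we project to a weighted projective plane.

\begin{lemma}\label{lemma:curves}
Every curve $C$ has coefficient $m\le\frac1{a_0}$ in $D$.
\end{lemma}

\begin{proof}
If a coordinate vanishes on $C$, this follows from
Lemma~\ref{lemma:sections} and convexity. Suppose that no coordinate
does. By Lemma~\ref{lemma:weights}, the leading coefficient of $f$ as a
polynomial in $x_3$ is a constant or a coordinate. Hence the closure of
$C$ in $\C^4$ is not a union of lines parallel to the $x_3$-axis. So $C$
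dominates a surface $\{g(x_0,x_1,x_2)=0\}\subset\C^3$, where $g$ is
irreducible of some degree $e$ and has no linear term. Intersecting with
a general polynomial in $x_0,x_1,x_2$ of sufficiently divisible degree,
we get $H\cdot C\ge e/(a_0a_1a_2)$. Therefore
$$
m\le\frac{H^2}{H\cdot C}\le\frac{d}{a_3e}\le\frac3e.
$$
We may thus assume that $e<3a_0$. Then $g$ is an irreducible quadratic
form, and after a linear change of coordinates $g=x_1^2-x_0x_2$.

The threefold $Z=\{g=0\}\subset\C^4$ is the quotient of $\C^3$ by
$(\xi,\zeta,x_3)\mapsto(-\xi,-\zeta,x_3)$. Let $G(\xi,\zeta,x_3)$ be a
reduced equation of the preimage of $C$, and let $\delta$ be its degree.
The polynomial $G$ involves $x_3$ and is invariant up to sign. If
$\delta=a_3$, then $G$ is invariant and gives a coordinate vanishing on
$C$. Hence $\delta>a_3\ge d/3$.

The coefficient of $C$ in the divisor of $g$ on $V$ equals its
coefficient in the divisor of $f$ on $Z$. It is at most $d/\delta<3$.
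Thus the assertion holds for $\frac1e\mathrm{div}(g)$, and by convexity
we may assume that $D$ misses a component $C'$ of $\mathrm{div}(g)$. We
may also assume that $C'\ne C$. The function $G^2$ has divisor $2C$ on
the normal variety $Z$. If $\varphi$ is a local equation of $C$ on $V$,
extended to $\C^4$, then $\varphi^2/G^2$ is regular on $Z$. Restricting
to $C'$, we get $C\cdot C'\ge\delta\,H\cdot C'$. Since
$H\cdot C'=D\cdot C'\ge m\,C\cdot C'$, we obtain $m\le1/\delta$.
\end{proof}

\begin{lemma}\label{lemma:test}
Suppose that a quasihomogeneous polynomial $\ell$ of degree $e$ cuts out
a divisor that passes through $P$ and is smooth at $P$. If
$a_0ed\le\Pi$, then $a_0D$ is log canonical at $P$.
\end{lemma}

\begin{proof}
Let $\Omega$ be obtained from $D$ by removing the components of
$\mathrm{div}(\ell)$. Then
$(\Omega\cdot\mathrm{div}(\ell))_P\le eH\cdot\Omega\le ed/\Pi$. Apply
Lemmas~\ref{lemma:curves} and~\ref{lemma:local}(2).
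\end{proof}

\section{Points that are not vertices}\label{section:non-vertices}

In this section $P$ is not a vertex, so that $\lambda=a_0$. We suppose
that $\lambda D$ is not log canonical at $P$ and derive a contradiction.
Let $\Gamma\subset\Z_{\ge0}$ be the semigroup of degrees of
quasihomogeneous polynomials that do not vanish at $P$. We start with
the usual multiplier ideal argument (cf.~\cite{Na}).

\begin{lemma}\label{lemma:Nadel}
The semigroup $\Gamma$ contains every integer $n\ge\lambda-I$.
\end{lemma}

\begin{proof}
Choose a rational $\lambda'<\lambda$ such that $B=\lambda'D$ is not log
canonical at $P$. By Lemma~\ref{lemma:curves}, the pair $(X,\Delta+B)$
is Kawamata log terminal outside a finite set. Let $H_n$ be the divisor
of a quasihomogeneous rational function of degree $n$. Then
$\mathcal{L}=\mathcal{O}_X(\lfloor H_n\rfloor)$ is the sheaf of regular
functions of degree $n$ on $V\setminus O$. Take a log resolution
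$\pi\colon Y\to X$ of all the divisors involved, and put
$$
\mathcal{F}=\pi_*\mathcal{O}_Y\big(K_Y+\lceil\pi^*(H_n-K_X-\Delta-B)\rceil\big).
$$
A function $g$ of degree $n$ is a local section of $\mathcal{F}$ if and
only if all log discrepancies of $(X,\Delta+B-\mathrm{div}(g))$ along
divisors on $Y$ over the given open set are positive. Hence
$\mathcal{F}\subset\mathcal{L}$, the quotient has finite support, and
all local sections of $\mathcal{F}$ vanish at $P$. Since
$n+I-\lambda'>0$, the Kawamata--Viehweg vanishing theorem gives
$H^1(X,\mathcal{F})=0$. So $H^0(\mathcal{L})$ maps onto
$H^0(\mathcal{L}/\mathcal{F})$. As $n$ is an integer, $\mathcal{L}$ has
a local section that does not vanish at $P$. It therefore has such a
global section, and this is a polynomial because $V$ is normal.
\end{proof}

Choose coordinates so that as few of them as possible are non-zero at
$P$. Their weights are then the minimal generators of $\Gamma$, since
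otherwise we could subtract from one of them a monomial in the others.
Let $p$ be the least of these weights. Then $p\ge2$ and $p\ge\lambda$.
By Lemma~\ref{lemma:Nadel}, the minimal generators are
$p,p+1,\ldots,2p-1$, so that $p\le4$, and
\begin{equation}\label{eq:small-I}
\lambda>p-1+I,\qquad 0<I<1.
\end{equation}
If $p=4$, then all weights are integers, and so is $I$. Hence $p=2$ or
$p=3$.

\begin{lemma}
The case $p=3$ is impossible.
\end{lemma}

\begin{proof}
We have coordinates $x,y,z,u$ of weights $3,4,5,a$ with $P=[1:1:1:0]$,
and $\Pi=60a$. Since $f|_{u=0}\ne0$, the degree $d$ is an integer, so
$a\notin\Z$ by~\eqref{eq:small-I}. Then $\partial f/\partial u$ vanishes
at $P$, and $C_u$ is smooth at $P$. Lemma~\ref{lemma:test} gives
$d\ge21$. Thus $a>9$ and $d-2a<12-a<3$, so $d\le2a$ by
Lemma~\ref{lemma:weights}. The binomials $y^2-xz$ and $x^3-yz$ have
independent differentials at $P$, so one of them cuts out on $X$ a
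divisor that is smooth at $P$. As $3\cdot9\cdot2a<60a$, this contradicts
Lemma~\ref{lemma:test}.
\end{proof}

\begin{lemma}
The case $p=2$ is impossible.
\end{lemma}

\begin{proof}
We have coordinates $x,y,u,w$ of weights $2,3,a,b$ with $a\le b$ and
$P=[1:1:0:0]$. Here $\Pi=6ab$ and $\lambda=\min\{2,a\}$.
By~\eqref{eq:small-I},
$$
1<a\le b,\qquad b+6<d<a+b+5.
$$
Put $q=y^2-x^3$ and $L=\{u=w=0\}$. A quasihomogeneous polynomial in
$x,y$ vanishes at $P$ if and only if it is divisible by $q$.

\emph{Case 1: $L\subset X$.} Write $f\equiv uA(x,y)+wB(x,y)$ modulo
$(u,w)^2$. The polynomials $A$ and $B$ have no common zero on $L$, and
their degrees are $d-a\ge d-b>6$. The only monomial of degree $7$ is
$x^2y$, so $d-a\ge8$ and $b>3$.

The integer $n=((C_u-L)\cdot L)_P$ satisfies $6n\le d-b<a+5$ by
Lemma~\ref{lemma:sections}. Hence either $n\le1$ or $2n\le a$. In both
cases $\frac\lambda aC_u$ is log canonical at $P$ by
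Lemma~\ref{lemma:local}(2). So we may assume that $D$ is $u$-free. The
coefficient $m$ of $L$ in $D$ is then at most $1/b<1/3$, and
$$
(D-mL)\cdot L=\frac{1+m(d-a-b)}6<\frac12.
$$
This contradicts Lemma~\ref{lemma:local}(2).

\emph{Case 2: $L\not\subset X$ and $b<3$.} Then $d\le9$, so $q$ is a
simple factor of $f|_L$, and $u,w$ are local coordinates at $P$.
Lemma~\ref{lemma:test} applied to $u$ gives $b<\frac32\lambda$, so that
$b<a+1$. The divisors $C_u$ and $C_w$ have no common component.
Intersecting $D$ with a general member of a pencil spanned by powers of
$u$ and $w$, we get $\lambda\,\mult_P(D)\le\lambda bH^2\le\frac32$.

Blow up $P$ on the chart. Let $E$ be the exceptional curve and
$\tilde D$ the proper transform of $D$. The log pull-back of $\lambda D$
is not log canonical at some $Q\in E$. By Lemma~\ref{lemma:local},
$$
\lambda(\tilde D\cdot E)_Q>1,\qquad
\lambda\big(\mult_P(D)+\mult_Q(\tilde D)\big)>2.
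$$
The first inequality shows that $Q$ is unique, so it is fixed by the
stabilizer of $P$. Either $a=b$ or $b-a\notin\Z$. Thus, after a linear
change of $u,w$ in the former case, $Q$ lies on the proper transform of
$C_\ell$ for some $\ell\in\{u,w\}$. Let $\ell'$ be the other of these two
coordinates, and let $e,e'$ be the weights of $\ell,\ell'$. The second
inequality says that $\lambda v(D)>2$ for the monomial valuation with
$v(\ell)=2$ and $v(\ell')=1$.

Since $\lambda v(\ell)/e\le2$, there is an $\ell$-free divisor $D$ with
$\lambda v(D)>2$. The factor of $f|_{\ell=0}$ that vanishes at $P$ does
not vanish on $L$, so its degree is at least $6$.
Lemmas~\ref{lemma:sections} and~\ref{lemma:local}(3) now give the
contradiction
$$
\lambda v(D)\le\frac{\lambda\theta}3+\frac{\lambda(d-e\theta)}{6e'}
\le\frac{\lambda\theta}3+\frac{9-\lambda\theta}6<2.
$$

\emph{Case 3: $L\not\subset X$ and $b\ge3$.} Then $d$ is an integer and
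$d\le3b$. By Lemma~\ref{lemma:test}, the divisor $C_u$ is singular at
$P$. Hence $\partial f/\partial u$ does not vanish at $P$, and $w,q$ are
local coordinates. It follows that $a\in\Z$, $\lambda=2$ and
$b\notin\Z$. The polynomial $f|_{u=0}$ is reduced and $q^2$ divides
$f|_L$. Therefore
$$
f|_{u=0}=q^2G_0(x,y)+w^iG_1(x,y),
$$
where $G_0G_1\ne0$ and $i\in\{2,3\}$. In particular, $d=12$ or $d\ge14$.

If $i=3$, then $d=3b$ and $2b<a+5$. This gives $b<5$, then $a\le4$, and
then $d<14$. So $b=4$, which is absurd. Thus $i=2$. The degree of $G_1$
is $d-2b<5$, so $G_1(P)\ne0$. Hence $C_u$ has a singularity of type
$w^2+q^n=0$ at $P$, where $6n\le d<2a+10$. Either $n=2$ or $a>4$, and in
both cases $\frac2aC_u$ is log canonical at $P$.

We may therefore assume that $D$ is $u$-free. We have
$\mult_P(C_i)\le C_i\cdot C_w=d_i/6$ and
$2\,\mult_P(\Omega)\le\Omega\cdot C_u\le\frac12$. So
$\mult_P(D)\le\frac16+\frac14<\frac12$, which contradicts
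Lemma~\ref{lemma:local}(1).
\end{proof}

This proves Theorem~\ref{theorem:local} when $P$ is not a vertex.

\part{At the vertices}

\section{Adapted coordinates}

In this part $P$ is a vertex. We denote the weights of $u,w,s,t$ by
$a,b,c,1$, work on the chart $t=1$, and put
$$
\mu=\min\{a,b\},\qquad M=\max\{a,b\}.
$$

\begin{lemma}\label{lemma:adapted}
Adapted coordinates exist. A system that satisfies condition (1) of
Definition~\ref{definition:vertex} can be made adapted by changing only
$s$.
\end{lemma}

\begin{proof}
Among the three coordinates that vanish at $P$, take for $s$ one of the
largest weight with $\partial f/\partial s(P)\ne0$. Adding to $s$
multiples of monomials $ut^i$ and $wt^j$, we achieve condition (1). Then
$u,w$ are local coordinates at $P$, and $s$ is the product of $F(u,w,1)$
and a unit. The monomials in the Taylor series of $s$ in $u,w$ have
weights in $c+\Z$. Subtract from $s$ those of weight at most $c$,
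multiplied by suitable powers of $t$. Now all monomials of $F(u,w,1)$
have weight greater than $c$, which is condition (2).
\end{proof}

In adapted coordinates we have $\Pi=abc$ and
\begin{equation}\label{eq:basic}
d=c+k,\qquad k<a+b+1,\qquad\lambda\le\min\{1,a,b,c\},
\end{equation}
where the second relation is $I>0$. We write $F$ also for $F(u,w,1)$.
Each of its monomials $u^iw^l$ has $i+l\ge2$ and $ia+lb\in c+\Z_{>0}$.

\begin{lemma}\label{lemma:unique}
The numbers $\mu$, $M$, $c$ and $k$ do not depend on the adapted system.
If $\lambda k>cM$, then $s$ is unique up to a scalar. Hence in this case
$\frac\lambda cC_s$ is log canonical at $P$ for every adapted system.
\end{lemma}

\begin{proof}
Let $(u',w',s',t')$ be another adapted system. Since $s'$ is a
coordinate and $C_{s'}$ is singular at $P$, after scaling we have
$s'=s+\varphi(u,w,t)$ with $\varphi\in(u,w)^2$. This proves the first
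assertion.

Suppose that $\lambda k>cM$ and $\varphi\ne0$. Then
$c\ge2\mu\ge2\lambda$, so $2M<k<\mu+M+1$, that is, $M<\mu+1$. Hence $u'$
and $w'$, which lie in the ideal $(u,w,s)$, do not involve $t$. Let $v$
be monomial with weights $(a,b)$ in $(u,w)$. Then $v(s)>c$, so
$v(u')\ge\wt(u')$ and $v(w')\ge\wt(w')$. As the second system is
adapted, we get $v(s')>c$. This contradicts $v(\varphi)\le c$.
\end{proof}

\section{Inequalities between the weights}\label{section:inequalities}

\begin{lemma}\label{lemma:first}
Suppose that $\frac\lambda cC_s$ is log canonical at $P$. Let $u^iw^l$
be a monomial of $F$, and put $\nu=ia+lb$. Then either
$\lambda d\le ac+b\nu$, or $i=0$ and $\lambda d\le bc+a\nu$.
\end{lemma}

\begin{proof}
Put $N=c(a+b-\lambda)$. The two inequalities read
$N+b(\nu-c)\ge\lambda k$ and $N+a(\nu-c)\ge\lambda k$.
By~\eqref{eq:basic}, we have $N\ge cM$ and $N\ge\lambda(k-2)$. So we may
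assume that $\nu=c+1$. Log canonicity along the monomial valuation with
weights $(a,b)$ then gives $\lambda(c+1)\le c(a+b)$, that is,
$N\ge\lambda$. This settles the case $k\le2$. Let $k\ge3$, so that
$a+b>2$ and $M>1$.

\emph{Case 1: $\nu\ge a+b$.} It is enough to show that
$N\ge\lambda(k-1)$. We have $c>k-2$, so $N>(k-2)^2$, which suffices for
$k\ge4$. Let $k=3$. Then $c>1$, and there are three possibilities.
\begin{itemize}
\item Let $i+l\ge3$. Then $c\ge3\lambda-1$, and
$N\ge\max\{1,3\lambda-1\}(2-\lambda)\ge2\lambda$.
\item Let $\nu=2M$. Then $c=2M-1$ is the largest weight. By
Lemma~\ref{lemma:weights}, we have $d=2M+2=nM+x$ for a positive integer
$n$ and a weight $x$. Every weight exceeds $2-M$, so $n\le2$. Hence
$c\ge x\ge2$ and $N\ge2$.
\item Let $\nu=a+b$. Then $N\ge c^2$, so we may assume that $c<\frac32$.
Now $d=c+3>3c$, and Lemma~\ref{lemma:weights} gives $M\ge1+\frac c3$.
Hence $\lambda\le\mu=c+1-M\le\frac23c$, and
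$N\ge cM\ge\frac32\lambda\cdot\frac43=2\lambda$.
\end{itemize}

\emph{Case 2: $\nu<a+b$.} Then $\mu<M$, and our monomial is a power of
the variable of weight $\mu$. It is enough to show that
$N+M\ge\lambda k$. Suppose not. Then $M<2\lambda\le2\mu$, so the monomial
is a square and $c=2\mu-1$. Since $N+M\ge(c+1)M$, we get
\begin{equation}\label{eq:bad}
2\mu M<\lambda k.
\end{equation}
If $k\ge4$, then $\mu>1$ and $2\mu M\ge2(\mu+M-1)>2k-4\ge k$. So $k=3$.
From~\eqref{eq:bad} and $\mu+M>2$ we get $M<\frac32$ and
$\frac12<\mu<\frac54$. Then $d=c+3=2\mu+2$ exceeds $3c$, $3$ and $2M$.
By Lemma~\ref{lemma:weights}, the largest weight is $M$, and $d=2M+x$
for a weight $x$. Note that $x>c$.

If $x\in\{1,\mu\}$, then $x>c$ gives $\mu<1$. Thus $2M\ge2\mu+1$, and
$$
2\mu M-3\lambda\ge\mu(2\mu+1)-3c=(1-\mu)(3-2\mu)>0.
$$
If $x=M$, then neither $d-2M=M$ nor $d-M-\mu=2-(M-\mu)$ is an integer.
So the quadratic part of $F$ is a square, and $c_0(F)\le\frac56$. Hence
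$$
2\mu M-3\lambda\ge\frac{4\mu(\mu+1)}3-\frac52c=\frac{(5-4\mu)(3-2\mu)}6>0.
$$
Both conclusions contradict~\eqref{eq:bad}.
\end{proof}

\begin{lemma}\label{lemma:second}
Let $j,n\ge2$ be integers such that $e=ja-b$ and $e'=na-c$ are positive
integers. Suppose that
\begin{equation}\label{eq:no-l}
\text{there is no integer $l\ge1$ with $j\ge ln$ and $e\le le'$.}
\end{equation}
Then $\lambda d\le\max\{jac,\,nab\}$.
\end{lemma}

\begin{proof}
Suppose that $\lambda d>jac=c(b+e)$ and $\lambda d>nab=b(c+e')$.
By~\eqref{eq:basic}, we get $k>\max\{e,e'\}$ and $d>2\max\{a,b,c\}$. If
$k=2$, then $e=e'=1$, so $n>j$ by~\eqref{eq:no-l}. Then
$c\ge a+b\ge2\lambda$ and $c(b+1)\ge\lambda(c+2)$, a contradiction. Thus
$k\ge3$ and $M>1$. The largest weight $z$ is one of $a,b,c$, and
$d=2z+x\le3z$ for a weight $x$ by Lemma~\ref{lemma:weights}.

Suppose that $z=a$. Then $jc<3\lambda$ and $nb<3\lambda$, so $j=n=2$.
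By~\eqref{eq:no-l}, we have $e>e'$. Hence $c\ge b+1\ge2\lambda$, which
contradicts $jc<3\lambda$.

Suppose that $z=b$. Then $na=c+e'<3\lambda$, so $n=2$, $e'=1$ and
$c=2a-1$. In particular, $a\lambda\le c$. Condition~\eqref{eq:no-l} with
$l=e$ gives $j<2e$. Since $c(b+e)<\lambda d<\lambda(3a+b)$, we get
$ce<3a\lambda\le3c$. Thus $e=2$ and $j\le3$. As $b=ja-2\ge c$, we have
$j=3$. Now $3ac<\lambda d\le3b$, whereas $ac-b=2(a-1)^2\ge0$.

Suppose that $z=c$. Then $ja=b+e<3\lambda$, so $j=2$, $e=1$ and
$a<\frac32$. By~\eqref{eq:no-l}, we have $n\ge3$. Put $a=1+\epsilon$, so
that $b=1+2\epsilon$. From $3\le k<a+b+1=3a$ we get $\epsilon>0$ and
$k\le4$. Since $k=c+x\ge c+1$ and $na>k$, we have $e'\ge2$. The
inequality $d>nab$ now gives
$$
2na\epsilon<k-e'\le k-2.
$$
For $k=4$ this is false, because $na>4$ and $\epsilon>\frac13$. For
$k=3$ it gives $2n\epsilon<1$. But the integer $k=c+x$ is congruent
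modulo $\Z$ to $i\epsilon$ for some $i\in\{n,n+1,n+2,2n\}$. This is
impossible.
\end{proof}

\section{Monomial valuations}\label{section:monomial}

\begin{lemma}\label{lemma:monomial}
Let $v$ be monomial in the coordinates $(u,w)$ of an adapted system.
Then $\lambda v(D)\le v(u)+v(w)$.
\end{lemma}

\begin{proof}
By symmetry and scaling, we may assume that $v(u)=a$ and $v(w)=b\rho$
with $\rho\ge1$. We may assume that $D$ is $w$-free. Exactly one
component $C$ of $C_w$ passes through $P$. Let $\delta$ be the degree of
the corresponding factor of $f|_{w=0}$. This factor involves $s$, so
$\delta\ge c$. By Lemmas~\ref{lemma:sections} and~\ref{lemma:local}(3),
\begin{equation}\label{eq:w-test}
v(D)\le\frac dc+\theta b\Big(\frac\rho\delta-\frac1c\Big)
\quad\text{for some }\theta\in[0,1].
\end{equation}
If $\lambda k\le cM$, then $\lambda d\le c(a+b)$, and~\eqref{eq:w-test}
gives $\lambda v(D)\le a+b+b(\rho-1)$, as required. So let
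$\lambda k>cM$. By Lemma~\ref{lemma:unique}, we may use
Lemma~\ref{lemma:first}, and we may assume that $D$ is also $s$-free.

Put $S=v(F)$. Choose a monomial $u^iw^l$ of $F$ with $ia+lb\rho=S$, and
put $\nu=ia+lb$. From now on $g_h$, $d_h$, $C_h$, $m_h$ and $\Omega$
refer to the coordinate $s$. The polynomial $g_h$ is a local equation of
$C_h$ at $P$. We have $v(g_h)\le\rho d_h$. If $g_h$ is not proportional
to $w$, then it has a monomial without $w$, and so $v(g_h)\le d_h$. Put
$\tau=\max v(g_h)/d_h$. Lemmas~\ref{lemma:sections}
and~\ref{lemma:local}(3) give
\begin{equation}\label{eq:s-test}
v(D)\le\theta\tau+\frac{\rho(d-c\theta)}S
\quad\text{for some }\theta\in[0,1].
\end{equation}
By Lemma~\ref{lemma:first}, one of the following cases occurs.

\emph{Case 1: $i=0$ and $\lambda d\le bc+a\nu$.} Here $S=\nu\rho$ and
$c<\nu$, so~\eqref{eq:s-test} gives $v(D)\le\rho+k/\nu$. Also
$\lambda k\le(b-\lambda)c+a\nu\le(a+b-\lambda)\nu$. Hence
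$\lambda v(D)\le a+b+\lambda(\rho-1)\le a+b\rho$.

\emph{Case 2: $\lambda d\le ac+b\nu$ and $w$ does not divide $F$.} Here
$\tau\le1$ and $\lambda d\le ac+bS$. If $\sigma=\rho c/S\le1$,
then~\eqref{eq:s-test} gives
$$
\lambda v(D)\le\sigma a+b\rho+\lambda(1-\sigma)\le a+b\rho.
$$
Let $\rho c>S$. The curve $C$ is not a component of $C_s$, so
Lemma~\ref{lemma:local}(3) gives $S\le a\,C\cdot C_s=\delta$.
By~\eqref{eq:w-test},
$$
\lambda v(D)\le a+\frac{bS}c+\frac\lambda S\,b\Big(\rho-\frac Sc\Big)\le a+b\rho.
$$

\emph{Case 3: $\lambda d\le ac+b\nu$ and $w$ divides $F$.} Then
$C_s=L+R$, where $L=\{w=s=0\}$. Put $S_1=v(R)$, so that
$S_1\ge\nu-b>0$. Let $m$ be the coefficient of $L$ in $D$. Since $D$ is
$w$-free, $m\le1/c$. Put $y=v(D-mL)=v(D)-mb\rho$. Intersecting with $L$,
we get
\begin{equation}\label{eq:L-test}
y\le a(D-mL)\cdot L=1+m(k-b).
\end{equation}
Let $\theta'$ be the sum of $m_hd_h$ over the components of $R$. By
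Lemma~\ref{lemma:sections},
$$
0\le\theta'\le1-mb,\qquad
ab\,\Omega\cdot R=(1-mb)(d-b)-\theta'(c-b).
$$
Also $y\le\theta'+ab\rho\,(\Omega\cdot R)/S_1$. This bound is an affine
function of $\theta'$. Hence, for $\epsilon=0$ or for $\epsilon=1$,
\begin{equation}\label{eq:R-test}
y\le(1-mb)\Big(\epsilon+\frac{\rho n}{S_1}\Big),
\quad\text{where }n=d-b-\epsilon(c-b)>0.
\end{equation}
Put $\kappa=bS_1/(\lambda n)$. If $\kappa\ge1$, then~\eqref{eq:R-test}
gives $\lambda v(D)\le\lambda+b\rho$. If $\kappa<1$, we
add~\eqref{eq:L-test} and~\eqref{eq:R-test} with coefficients $1-\kappa$
and $\kappa$. Using $\rho\ge1$, we get
$\lambda v(D)\le b\rho+\psi(m)$, where
$$
\psi(m)=\lambda(1-\kappa)\big(1+m(k-b)\big)+\lambda\kappa\epsilon(1-mb)-mb(b-\lambda).
$$
The function $\psi$ is affine, $\psi(0)\le\lambda\le a$, and
$$
c\,\psi(1/c)=\lambda d-b(S_1+b)\le\lambda d-b\nu\le ac.
$$
So $\psi(m)\le a$.
\end{proof}

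\section{The remaining valuations}\label{section:other}

Suppose that $\lambda D$ is not log canonical at $P$. By
Lemma~\ref{lemma:local}(4), there is a valuation $v$, monomial with
weights $p\le q$ in some formal coordinates, such that
$\lambda v(D)>p+q$. By Lemma~\ref{lemma:monomial}, it is not monomial in
any adapted system.

Take an adapted system, and name its coordinates so that $v(u)\le v(w)$.
The zero set of the formal coordinate of weight $q$ is then a graph over
the $u$-axis. So $v$ is monomial in $(u,w')$, where
$$
w'=w-\gamma u^j-(\text{higher powers of }u),\qquad
\gamma\ne0,\qquad 1\le j<q/p.
$$
We choose the adapted system so that $j=v(w)/v(u)$ is maximal. Scale $v$
so that $v(u)=a$, and put
$$
W=v(w)=ja,\qquad\beta=v(w')>W.
$$
Then
\begin{equation}\label{eq:non-lc}
\lambda v(D)>a+\beta.
\end{equation}

Let $v_1$ be the monomial valuation with weights $(a,W)$ in $(u,w)$. It
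is also monomial in $(u,w')$. For a germ $g$, let $o(g)$ be the
multiplicity of the factor $w-\gamma u^j$ in the $v_1$-initial form of
$g$. Extend $o$ to $\Q$-divisors by linearity. Expanding $g$ in $u$ and
$w'$, we see that
\begin{equation}\label{eq:o}
Wo(g)\le v_1(g),\qquad v_1(g)\le v(g)\le v_1(g)+(\beta-W)\,o(g).
\end{equation}
Lemma~\ref{lemma:monomial} gives $\lambda v_1(D)\le a+W$. Hence every
$D$ that satisfies~\eqref{eq:non-lc} also satisfies
\begin{equation}\label{eq:o-big}
\lambda\,o(D)>1.
\end{equation}
Write $v_1(F)=na$. Then $n$ is an integer and $n\ge2$.

\begin{lemma}\label{lemma:osculating}
The numbers $j$ and $n$ satisfy the hypotheses of
Lemma~\ref{lemma:second}.
\end{lemma}

\begin{proof}
If $e=ja-b$ is not an integer, then the stabilizer of $P$ moves the
curve $w=\gamma u^j$. As it preserves $D$, we get
$\lambda v_1(D)\ge2W\lambda\,o(D)>a+W$, a contradiction. So $e\in\Z$.

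By Lemma~\ref{lemma:adapted}, each change of coordinates below leads to
an adapted system after a further change of $s$. If $e\le0$, replacing
$w$ by $w-\gamma u^jt^{-e}$ increases $j$. If $e>0$ and $j=1$, replacing
$u$ by $u-\gamma^{-1}wt^e$ and exchanging $u$ and $w$ increases $j$.
Thus $e\ge1$ and $j\ge2$.

The value of $v_1$ on a monomial $u^iw^l$ of $F$ is $ia+lb+le$, so
$e'=na-c$ is a positive integer. Suppose that $j\ge ln$ and $e\le le'$
for some $l\ge1$. Since $n\le j$ and $F\in(u,w)^2$, the $v_1$-initial
form of $s$ is a multiple of $u^n$. Subtracting from $w$ a suitable
multiple of the monomial $s^lu^{j-ln}t^{le'-e}$, which has degree $b$,
again increases $j$. So~\eqref{eq:no-l} holds.
\end{proof}

In particular,
\begin{equation}\label{eq:W}
W\ge2a,\qquad W\ge b+1,\qquad k<a+W\le\tfrac32W.
\end{equation}

\begin{lemma}\label{lemma:nab}
One has $\lambda d\le nab$ and $\lambda k>cM$.
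\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D$ by removing the components of $C_w$. As
$o(w)=0$, Lemma~\ref{lemma:local}(3) gives
$$
Wo(D)=Wo(D')\le v_1(D')\le a\,D'\cdot C_w\le d/c.
$$
Hence $\lambda d>cW=jac$ by~\eqref{eq:o-big}. The first assertion now
follows from Lemma~\ref{lemma:second}, and the second from
$W\ge M+\lambda$.
\end{proof}

By Lemma~\ref{lemma:unique}, we may assume that $D$ is $s$-free and
still satisfies~\eqref{eq:non-lc} and~\eqref{eq:o-big}. Apply
Lemma~\ref{lemma:sections} to $s$. By Lemmas~\ref{lemma:local}(3)
and~\ref{lemma:nab},
\begin{equation}\label{eq:Omega}
o(\Omega)\le\frac{v_1(\Omega)}W\le\frac{d-c\theta}{nab}\le\frac1\lambda.
\end{equation}
Comparing with~\eqref{eq:o-big}, we see that $o(F)>0$. As before, every
factor $g_i$ of $F$ that is not proportional to $w$ satisfies
\begin{equation}\label{eq:factors}
Wo(g_i)\le v_1(g_i)\le d_i.
\end{equation}
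The next two lemmas contradict each other, and thus complete the proof
of Theorem~\ref{theorem:local}.

\begin{lemma}
The polynomial $F$ is not divisible by $w$.
\end{lemma}

\begin{proof}
Suppose that it is. Since $o(F)>0$, we have $na\ge2W$. Let $m$ be the
coefficient of $L=\{w=s=0\}$ in $D$, and put $\eta=mb$, so that
$\eta\le\theta\le1$. By~\eqref{eq:Omega} and~\eqref{eq:factors},
$$
Wo(D)\le\theta-\eta+\frac{W(d-c\theta)}{nab}.
$$
The right side is affine in $\theta$ and is at most $W/\lambda$ for
$\theta=\eta$. By~\eqref{eq:o-big}, it is therefore largest at
$\theta=1$. This gives the first of the inequalities
$$
Wo(D)\le1-\eta+\frac k{2b},\qquad Wo(D)\le1-\eta+\frac{\eta k}b.
$$
The second one follows from
$Wo(D)\le v_1(D-mL)\le a(D-mL)\cdot L$. We use the first for
$\eta\ge\frac12$ and the second for $\eta\le\frac12$, and obtain
$$
\lambda Wo(D)\le\max\Big\{\lambda,\ \frac\lambda2\Big(1+\frac kb\Big)\Big\}
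\le\max\Big\{\lambda,\ \frac{a+k}2\Big\}\le W
$$
by~\eqref{eq:W}. This contradicts~\eqref{eq:o-big}.
\end{proof}

\begin{lemma}
The polynomial $F$ is divisible by $w$.
\end{lemma}

\begin{proof}
Suppose that it is not. Put $S=v(F)\ge na$ and $\tau=\max v(g_i)/d_i$.
Lemmas~\ref{lemma:sections} and~\ref{lemma:local}(3) give
$$
\lambda v(D)\le\lambda\theta\tau+\frac{\lambda\beta(d-c\theta)}{bS}.
$$
For $\theta=0$ the right side is at most $\beta$, by
Lemma~\ref{lemma:nab}. So~\eqref{eq:non-lc} implies that
\begin{equation}\label{eq:last}
\lambda\tau+\frac{\lambda\beta k}{bS}>a+\beta.
\end{equation}
If $o(g_i)=0$, then $v(g_i)=v_1(g_i)\le d_i$. If $o(g_i)>0$, then
$d_i\ge W$ by~\eqref{eq:factors}. Moreover, by~\eqref{eq:o} we have
$v(g_i)-v_1(g_i)\le S-na$ and $v(g_i)\le\frac\beta Wv_1(g_i)$. Hence
$$
\tau\le\min\Big\{1+\frac{S-na}W,\ \frac\beta W\Big\}.
$$
If $\lambda S\le\beta W$, then, using $\lambda k\le nab$, we see that
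the left side of~\eqref{eq:last} is at most
$$
\lambda+\frac{\beta(S-na)}S+\frac{\beta na}S\le a+\beta.
$$
If $\lambda S>\beta W$, then by~\eqref{eq:W} and $\beta>W\ge2\lambda$ it
is at most
$$
\frac{\lambda\beta}W+\frac{\lambda^2k}{bW}\le\frac\beta2+\frac{3\lambda}2\le a+\beta.
$$
Both bounds contradict~\eqref{eq:last}.
\end{proof}

\part{The global threshold}

\section{Proofs of the main theorem and its corollaries}\label{section:proofs}

We return to the original integral weights.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The polynomials $F$ have bounded degree, so the numbers $c_0(F)$ take
finitely many values, and $\min\lambda_P$ exists.
Theorem~\ref{theorem:local} gives $I\,\lct(X)\ge\min\lambda_P$. On the
other hand, $I\,\lct(X,\frac I{a_0}C_{x_0})\le a_0$, and
$I\,\lct(X,\frac I{\wt(s)}C_s)\le\wt(s)\,c_0(F)$ for every adapted
system. So equality holds, and it is attained by one of these divisors.
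\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:exceptional}]
The first assertion is part of Theorem~\ref{theorem:main}. The weighted
blow up of $V$ at $O$ is purely log terminal, with exceptional divisor
$X$ and different $\Delta$. By \cite{Pr} and \cite{Ku1}, the singularity
is exceptional (respectively, weakly exceptional) if and only if
$(X,\Delta+D)$ is Kawamata log terminal (respectively, log canonical)
for every effective $D\qlineq IH$. Since the threshold is attained, this
means that $\lct(X)>1$ (respectively, $\lct(X)\ge1$).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:split}]
In suitable coordinates $f=x_ix_j+g$, where $g$ is a reduced polynomial
in the other two variables (see \cite[Lemma~3.1]{JKW}). Their weights
add up to $I$, so $c_0(g)=\min\{1,I/d\}$. At the coordinate points of
$x_j$ and $x_i$ we have $F=g$, and $\lambda_P$ equals
$\min\{a_0,a_iI/d\}$ and $\min\{a_0,a_jI/d\}$, respectively.

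The action $(x_i,x_j)\mapsto(\epsilon x_i,\epsilon^{-1}x_j)$ degenerates
every point outside $\{x_i=x_j=0\}$ to one of these two points. By
semicontinuity of log canonical thresholds and
Theorem~\ref{theorem:local}, such a point does not give a smaller value.
At a vertex with $x_i=x_j=0$ we can take for $s$ a factor of $g$. Then
$F=x_ix_j$ and $\lambda_P=a_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:first}]
Since $d>a_2$, we have $a_0<a_1$. Consider a vertex $P$. If
$\wt(s)=a_0$, then $C_s=C_{x_0}$. Otherwise, assuming that
$\wt(u)\le\wt(w)$, we have $\wt(w)\,\wt(s)\ge a_1a_2\ge a_0d$. Then
Lemma~\ref{lemma:test} applies to $u$ and shows that $\lambda_P=a_0$.
\end{proof}

\section{Examples}

\begin{example}
Let $X$ have degree $6n-3$ in $\P(1,2n-1,2n-1,3n-2)$, where $n\ge2$.
This series has $I=n$ and is of the form~\eqref{eq:family}. The
polynomial $f|_{x_0=0}$ is a reduced cubic form in $x_1,x_2$. By
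Corollary~\ref{corollary:first}, $\lct(X)=\frac2{3n}$.
\end{example}

\begin{example}\label{example:fourth}
Let $X\subset\P(36,40,45,60)$ be given by
$$
x_0^5+x_1^3x_3+x_2^4+x_3^3=0.
$$
It is not well-formed, and $I=1$. The only vertex is $[0:1:0:0]$, where
$s=x_3$ and $F=x_0^5+x_2^4$. Hence
$\lct(X)=\min\{36,\,60\cdot\frac9{20}\}=27$. The divisors $C_{x_0}$,
$C_{x_1}$ and $C_{x_2}$ give only the bounds $36$, $40$ and $45$.
\end{example}

\begin{example}\label{example:quartic}
The assumption $I>0$ in Theorem~\ref{theorem:local} cannot be replaced
by $I\ge0$. Put $Q=ts+u^2+w^2$, let $Q'$ be a general quadratic form,
and let $X\subset\P^3$ be the quartic
$$
QQ'+w^4+s^4=0.
$$
The quadric $Q=0$ cuts out four smooth conics that meet only at the
point $P=\{u=w=s=0\}$, where they have a common tangent line. Using this
and Bertini's theorem, one sees that $X$ is smooth. The coordinates are
adapted to $P$ and $F$ has a node, so $\lambda_P=1$. But the log
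canonical threshold of $\frac12\mathrm{div}(Q)$ at $P$ is at most
$\frac34$. For the global question on smooth surfaces in $\P^3$ of
degree at least $4$, see \cite{ACS}.
\end{example}

\end{document}
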